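\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{claimnumber}{Claim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Lindel\"of scattered subspaces of $\Sigma$-products]{A short proof that Lindel\"of scattered subspaces of $\Sigma$-products are $\sigma$-compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Avil\'es and Krupski that Lindel\"of scattered subspaces of $\Sigma$-products of first-countable spaces are $\sigma$-compact. The proof only requires the points of the factors to be $G_\delta$-sets.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Tychonoff. A space is \textit{scattered} if each of its nonempty subspaces has an isolated point. Given spaces $Y_\gamma$, $\gamma\in\Gamma$, and a point $a$ of their product, the \textit{support} of a point $x$ of that product is
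$$\supp(x)=\{\gamma\in\Gamma: x(\gamma)\neq a(\gamma)\}.$$
The points with countable support form the \textit{$\Sigma$-product} $\Sigma(\prod_{\gamma\in\Gamma}Y_\gamma,a)$, and those with finite support form the \textit{$\sigma$-product}.

A Lindel\"of scattered space can fail to be $\sigma$-compact. Tkachuk \cite{Tk} proved that this does not happen inside a $\sigma$-product of first-countable spaces, and asked about Eberlein compacta and about $\Sigma$-products. Avil\'es and Krupski \cite[Theorem 1.2]{AK} answered these questions by extending his theorem to $\Sigma$-products of first-countable spaces. Krupski \cite{Kr} later extended it to all Lindel\"of scattered $W$-spaces.

The purpose of this note is to give a simpler proof of the Avil\'es--Krupski theorem. We obtain it in the following slightly more general form.

\begin{thrm}\label{main}
Let $Y_\gamma$, $\gamma\in\Gamma$, be spaces in which every point is a $G_\delta$-set. Then every Lindel\"of scattered subspace $X$ of $\Sigma(\prod_{\gamma\in\Gamma}Y_\gamma,a)$ is $\sigma$-compact.
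\end{thrm}

Points of first-countable spaces are $G_\delta$-sets, and Corson compacta (among them all Eberlein compacta) embed in $\Sigma$-products of real lines. So we recover:

\begin{cor}[Avil\'es--Krupski \cite{AK}]
A Lindel\"of scattered space is $\sigma$-compact whenever it embeds in a $\Sigma$-product of first-countable spaces, in particular whenever it embeds in a Corson or Eberlein compactum.
\end{cor}

The spaces in Theorem \ref{main} need not be $W$-spaces, as the countable space $\omega\cup\{p\}$ with $p\in\beta\omega\setminus\omega$ shows. We do not reprove the theorem of \cite{Kr} here.

The proofs in \cite{AK} and \cite{Kr} share a plan that goes back to \cite{Tk}. They use induction on the Cantor--Bendixson rank and pass to a compactification. A second transfinite induction, adapted from Alster \cite{Al} and from Gruenhage \cite{Gr} respectively, refines an open cover so that it becomes point-finite on $X$ (in \cite{AK}, up to countable blocks). A lemma of Tkachuk then shows that the complement of $X$ is a $G_\delta$-set. Our proof needs no compactification, no refinement of covers and no induction on the rank. We write $X$ as the union of a chain of retracts of smaller cardinality, and assemble compact subsets of $X$ from those of the retracts by the explicit formula \eqref{formula} below.

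The tools are classical. Chains of coordinate retractions obtained by closing off come from the work of Amir and Lindenstrauss \cite{AL} and Gul'ko \cite{Gu}; see also \cite{Ba}. A closing-off argument combined with induction on cardinality also appears in \cite{Al,Gr,AK,Kr}, where it is applied to families of open sets. The choice of a least point in Lemma \ref{chain} is a variant of the standard argument that a Lindel\"of scattered space stays Lindel\"of in its $G_\delta$-topology (cf.\ \cite{LR}). What appears to be new is the use of retractions for this problem, together with formula \eqref{formula}. No result from the papers above is used in the proof.

\section{On chains of retracts in $\Sigma$-products}

Fix spaces $Y_\gamma$ as in Theorem \ref{main} and write $\Sigma=\Sigma(\prod_{\gamma\in\Gamma}Y_\gamma,a)$. For $D\subseteq\Sigma$ put $\supp(D)=\bigcup_{x\in D}\supp(x)$. For $A\subseteq\Gamma$ and $x\in\Sigma$, let $r_A(x)$ be the point that agrees with $x$ on $A$ and with $a$ on $\Gamma\setminus A$. The map $r_A:\Sigma\to\Sigma$ is continuous, and it fixes every point whose support lies in $A$.

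\begin{lemma}\label{chain}
Let $X\subseteq\Sigma$ be a Lindel\"of scattered space of uncountable cardinality $\kappa$. Then $X$ is the union of an increasing chain $\{X_\alpha:\alpha<\kappa\}$ such that:
\begin{enumerate}[(a)]
\item $|X_\alpha|<\kappa$ for every $\alpha<\kappa$;
\item $X_\lambda=\bigcup_{\alpha<\lambda}X_\alpha$ for every limit ordinal $0<\lambda<\kappa$;
\item $r_{A_\alpha}(X)=X_\alpha$ for every $\alpha<\kappa$, where $A_\alpha=\supp(X_\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ is scattered, we can exhaust it by removing one point at a time, each isolated in what is left. This gives a well-order $\prec$ of $X$ in which every $y$ is isolated in $\{z\in X:y\preceq z\}$. By regularity, $y$ has a closed neighborhood $N_y$ in $X$ such that $z\prec y$ for all $z\in N_y\setminus\{y\}$.

As $X$ is Lindel\"of, there is a countable set $C\subseteq X$ with $X=\bigcup_{z\in C}N_z$. For $y\in X$ and $\gamma\in\Gamma$, consider the set
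$$F(y,\gamma)=\{x\in N_y:x(\gamma)\neq y(\gamma)\}.$$
It is $F_\sigma$ in $X$, because $\{y(\gamma)\}$ is $G_\delta$ in $Y_\gamma$, and hence it is Lindel\"of. So there is a countable set $C(y,\gamma)\subseteq F(y,\gamma)$ with
\begin{equation}\label{cover}
F(y,\gamma)\subseteq\bigcup\{N_z:z\in C(y,\gamma)\}.
\end{equation}
Every $z\in C(y,\gamma)$ lies in $N_y\setminus\{y\}$, so $z\prec y$.

Call a set $D\subseteq X$ \textit{saturated} if $C(y,\gamma)\subseteq D$ whenever $y\in D$ and $\gamma\in\supp(D)$. Enumerate $X=\{x_\beta:\beta<\kappa\}$, and let $X_\alpha$ be the smallest saturated set containing $C\cup\{x_\beta:\beta<\alpha\}$. It is obtained by adding the required sets $C(y,\gamma)$ in $\omega$ successive steps. These sets and the supports of points are countable, so $|X_\alpha|\leq|\alpha|+\omega<\kappa$, which is (a). The sets $X_\alpha$ increase and cover $X$. The union of a chain of saturated sets is saturated, which gives (b).

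For (c), take $x\in X$ and let $y$ be the $\prec$-least point of $X_\alpha$ with $x\in N_y$; it exists since $C\subseteq X_\alpha$. Suppose that $x(\gamma)\neq y(\gamma)$ for some $\gamma\in A_\alpha$. By \eqref{cover}, $x\in N_z$ for some $z\in C(y,\gamma)$. Then $z\in X_\alpha$ and $z\prec y$, contrary to the choice of $y$. Thus $x$ and $y$ agree on $A_\alpha$, and $r_{A_\alpha}(x)=r_{A_\alpha}(y)=y\in X_\alpha$. Since $r_{A_\alpha}$ fixes every point of $X_\alpha$, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $\kappa=|X|$. Countable spaces are $\sigma$-compact, so let $\kappa$ be uncountable. Take $X_\alpha$ and $A_\alpha$ from Lemma \ref{chain}, and write $r_\alpha=r_{A_\alpha}$. Each $X_\alpha$ is scattered, is Lindel\"of by (c), and has cardinality less than $\kappa$ by (a). By the inductive hypothesis, $X_\alpha=\bigcup_{n\in\omega}K_{\alpha,n}$ for some compact sets $K_{\alpha,0}\subseteq K_{\alpha,1}\subseteq\cdots$.

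Define subsets $L_0\subseteq L_1\subseteq\cdots$ of $X$ by $L_0=\emptyset$ and
\begin{equation}\label{formula}
L_{n+1}=L_n\cup K_{0,n}\cup\bigcup_{\alpha<\kappa}M_{\alpha,n},
\quad\mbox{where }
M_{\alpha,n}=K_{\alpha+1,n}\cap r_\alpha^{-1}(L_n).
\end{equation}

\begin{claimnumber}\label{covers}
The set $L=\bigcup_{n\in\omega}L_n$ is all of $X$.
\end{claimnumber}

\begin{proof}
We check that $X_\alpha\subseteq L$ for all $\alpha<\kappa$. For $\alpha=0$ this holds because $K_{0,n}\subseteq L_{n+1}$, and limit steps follow from (b). Suppose that $X_\alpha\subseteq L$ and let $x\in X_{\alpha+1}$. By (c), $r_\alpha(x)\in X_\alpha\subseteq L$. So for large $n$ we have both $x\in K_{\alpha+1,n}$ and $r_\alpha(x)\in L_n$, that is, $x\in M_{\alpha,n}\subseteq L_{n+1}$.
\end{proof}

\begin{claimnumber}\label{compact}
Each $L_n$ is compact.
\end{claimnumber}

\begin{proof}
This is clear for $n=0$. Suppose that $L_n$ is compact. Then $L_n$ is closed in $\Sigma$, so every $M_{\alpha,n}$ is compact. Let $\mathscr U$ be a cover of $L_{n+1}$ by basic open subsets of $\Sigma$, and let $W$ be a union of finitely many members of $\mathscr U$ with $L_n\subseteq W$. Whether a point of $\Sigma$ belongs to $W$ depends only on its coordinates in some finite set $E\subseteq\Gamma$. The sets $A_{\alpha+1}\setminus A_\alpha$ are pairwise disjoint, so the set
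$$J=\{\alpha<\kappa:E\cap(A_{\alpha+1}\setminus A_\alpha)\neq\emptyset\}$$
is finite.

Let $\alpha\notin J$ and $x\in M_{\alpha,n}$. Since $\supp(x)\subseteq A_{\alpha+1}$, the points $x$ and $r_\alpha(x)$ can differ only on $A_{\alpha+1}\setminus A_\alpha$, so they agree on $E$. As $r_\alpha(x)\in L_n\subseteq W$, we get $x\in W$. Therefore
$$L_{n+1}\setminus W\subseteq K_{0,n}\cup\bigcup_{\alpha\in J}M_{\alpha,n}.$$
The right-hand side is a compact subset of $L_{n+1}$, so finitely many further members of $\mathscr U$ cover it. Hence $L_{n+1}$ is compact.
\end{proof}

By Claims \ref{covers} and \ref{compact}, $X$ is $\sigma$-compact.
\end{proof}

\end{document}
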